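# The discrete Colonel Blotto game with a much weaker player

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the discrete Colonel Blotto game with $K\ge3$ battlefields and budgets $A>B$. We find the value and optimal strategies of both players for every $B\le 2\lfloor A/K\rfloor$. This settles the intermediate case left open by Dziubiński (2025). We also solve the six three-battlefield games left open there. Together with earlier results, this solves the game whenever $K$ is even or $2K\nmid A$. For odd $K$ and $2K\mid A$ we solve the game unless $2A/K<B<19A/K+7$, and in that range we determine the value up to $18/A^2$.

## 1 Introduction

In the Colonel Blotto game of Borel (1921), two players simultaneously spread $A$ and $B$ units over $K$ equally valuable battlefields, and each battlefield goes to the player who sends more units to it. With divisible resources the game was solved by Gross and Wagner (1950) for two battlefields or equal budgets, and by Roberson (2006) in the remaining cases.

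With indivisible units, ties matter and the solution depends on the arithmetic of the budgets. Hart (2008) introduced the discrete General Lotto game, in which budgets bind only in expectation, and used it to solve the Colonel Blotto game for equal or nearly equal budgets. Dziubiński (2012) completed the description of optimal General Lotto strategies. Liang, Wang, Cao and Yang (2023) solved the case $K=2$. The closest work to ours is Dziubiński (2025), who solved most games with $B\ge2(\lceil A/K\rceil-1)$. He left open the *intermediate case* $\lfloor A/K\rfloor<B<2(\lceil A/K\rceil-1)$ and six games with $K=3$.

Any single instance can be solved by linear programming in time polynomial in $A$, $B$ and $K$ (Ahmadinejad et al., 2019; Behnezhad et al., 2022), but this gives no formulas. For the continuous game, Perchet, Rigollet and Le Gouic (2024) and Bichler and Ghosh (2026) build strategies by coupling given marginals to have a constant sum, a problem known as joint mixability (Wang and Wang, 2016). We use an integer coupling theorem of Pebody (2018) for the same purpose.

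### 1.1 Our contribution

Let $K\ge 3$ and $m=\lfloor A/K\rfloor$. The table shows how our results fit with the earlier ones.

| Parameters | Solution |
|---|---|
| $Km<B\le A$, or $B=A$ | Hart (2008) |
| $2m<B\le Km$, outside the next two rows | Dziubiński (2025) |
| $K=3$, $A\in\{7,13,19\}$, $B$ odd, $2m<B<A$ | Theorem 2 |
| $K$ odd, $2K\mid A$, $2m<B<A$ | Theorem 3: exact for $B\ge19m+7$, bounds otherwise |
| $1\le B\le2m$ | Theorem 1 |

The main result is Theorem 1. In the intermediate case the weaker player cannot afford the largest bids of his General Lotto strategies, so different marginals are needed. The theorem gives closed formulas on the whole range, with no assumption on parity or divisibility.

Three points in Dziubiński (2025) need comment.

- The games in the fourth row fall within his summary table, but his Theorem 4 assumes $A\equiv K\pmod2$ and does not cover them. By our Theorem 3, its formula $(A-B)/A$ does not extend to them.
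- His Proposition 9 asserts that the even split is optimal for the stronger player when $B=m$. For $(A,B,K)=(30,10,3)$ the even split secures only $2/3$, while a random permutation of $(8,11,11)$ secures $7/9$. Theorem 1 gives the correct values.
- In his Theorem 5, $\max(R,K-R)$ should read $\min(R,K-R)$, which is what the proof there gives.

Section 2 defines the game, Section 3 presents the method and the results, and Section 4 discusses what remains open. The proofs are in the Appendix.

## 2 Definition of the problem

Let $A>B\ge1$ and $K\ge3$ be integers. In the game $\mathcal B(A,B;K)$, player A chooses $x\in\mathbb Z_{\ge0}^K$ with sum $A$ and player B chooses $y\in\mathbb Z_{\ge0}^K$ with sum $B$. Player B pays player A the amount $\frac1K\sum_i\operatorname{sign}(x_i-y_i)$.

We call pure strategies *rows*. A list of rows with weights stands for the mixed strategy with probabilities proportional to the weights. We write $[a,b]$ for an interval of integers, $\mathbf 1_X$ for the indicator vector of a set or a point $X$, and $\chi(\cdot)$ for the indicator of a condition.

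## 3 Analysis

### 3.1 The general approach

As in Hart (2008), every strategy we construct is followed by a uniformly random permutation of the battlefields. Its performance then depends only on its *cardinality vector*, whose $i$-th entry is the expected number of battlefields receiving $i$ units.

Let $g(x,y)=\chi(y\ge x)+\chi(y>x)=1-\operatorname{sign}(x-y)$. For cardinality vectors $p$ of A and $q$ of B put
$$F(y)=\sum_xp_x\,g(x,y),\qquad \Phi(x)=\sum_yq_y\,g(x,y).$$
Then
$$F(y)-F(y-1)=p_y+p_{y-1},\qquad \Phi(x)-\Phi(x+1)=q_x+q_{x+1}.\tag{1}$$

We say that $p$ *holds B to* $\Gamma$ if $\sum_jF(y_j)\le\Gamma$ for every row $y$ of B. We say that $q$ *secures* $\Gamma$ if $\sum_i\Phi(x_i)\ge\Gamma$ for every row $x$ of A. Define $G$ by
$$\operatorname{val}\mathcal B(A,B;K)=1-\frac{G}{K^2}.$$
If one strategy holds B to $\Gamma$ and another secures $\Gamma$, then both are optimal and $G=\Gamma$.

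A law $\pi$ on $\mathbb Z_{\ge0}$ is *nonincreasing* if $\pi_0\ge\pi_1\ge\cdots$. The following lemma turns marginals into strategies. For $k=3$ it is Theorem 4 of Pebody (2018), whose proof is constructive.

**Lemma 1.** *Let $k$ nonincreasing laws on $[0,n]$ have means summing to an integer $S\ge n$. If $k\le3$ or $2S\ge3n-2$, then there are random variables with these laws whose sum is identically $S$.*

### 3.2 The case of $B\le2\lfloor A/K\rfloor$

Player A is sure to win a battlefield on which he places $B+1$ units. Put
$$N=B+1,\qquad D=KN-A,\qquad M=\lfloor B/2\rfloor+1.$$
Thus $D$ is the number of units that A lacks to be sure of winning everywhere. The condition $B\le2\lfloor A/K\rfloor$ is equivalent to $D\le KM$. If $D\le0$, the value is $1$.

**Theorem 1.** *Let $K\ge3$ and $1\le D\le KM$.*

*(a) If $D\le B$, let $L=B+2-D$. Then*
$$G=4-\frac2{\lceil (B+1)/L\rceil}-\frac2{\lceil (B+2)/L\rceil},$$
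*except that $G=9/4$ when $B=D=3$.*

*(b) If $D>B$ and $B$ is even, then $G=2D/M$.*

*(c) If $D>B$ and $B$ is odd, then*
$$G=\begin{cases}\dfrac{(2M-3)D+3}{M(M-1)}&\text{(i) if $D$ is odd and $D<3M$,}\\[3mm]
\dfrac{(2M+1)D-K+1}{M(M+1)}&\text{(ii) if $D\not\equiv K\!\!\pmod 2$ and $D>(K-1)M$,}\\[3mm]
\dfrac{(2M-1)D}{M^2}&\text{(iii) otherwise.}\end{cases}$$

Conditions (i) and (ii) exclude each other. Optimal strategies are constructed in Appendix B. In all of them the weaker player attacks at most three battlefields.

### 3.3 The six exceptional games

**Theorem 2.** *For $K=3$ the following values hold.*

| $(A,B)$ | $(7,5)$ | $(13,9)$ | $(13,11)$ | $(19,13)$ | $(19,15)$ | $(19,17)$ |
|---|---|---|---|---|---|---|
| $G$ | $13/2$ | $25/4$ | $245/32$ | $37/6$ | $178/25$ | $3197/396$ |

The three games with $B=2m+1$ follow the corrected formula of Dziubiński (2025, Theorem 5). In the other three the weaker player does strictly better.

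### 3.4 The case of odd $K$ and $2K\mid A$

Here every row of A has an even entry, whereas his optimal General Lotto strategy uses only odd ones. The next theorem measures what this costs him.

**Theorem 3.** *Let $K\ge3$ be odd, $m$ even, $A=Km$ and $2m<B<A$. Put*
$$\eta=\min\left\{\frac{B}{m(m-1)(2m+1)},\ \frac{A-B}{m(m+1)}\right\}.$$
*Then*
$$\frac{A-B}A-\frac\eta{K^2}\le\operatorname{val}\mathcal B(A,B;K)\le\frac{A-B}A .$$
*The lower bound is the value if $B\ge19m+7$ or $A-B\le(K-3)/2$.*

## 4 Discussion

In Theorem 1, $G$ depends only on $B$ and $D$, except in case (c)(ii), where parity prevents A from placing an odd number on every battlefield. For $D\le B$ it is a step function of the budgets, as in the lowest range of Roberson (2006). For $D>B$ it is linear in $D$, up to two corrections that occur only for odd $B$.

We do not obtain the exact value for all parameters. Every game still unsolved has $K$ odd, $A=Km$ with $m$ even, and $2m<B<19m+7$. For these games the bounds of Theorem 3 differ by at most
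$$\frac{m(19m+7)}{(m-1)(2m+1)A^2}\le\frac{18}{A^2}.$$

## Appendix A. Proof of Lemma 1

The case $k<3$ follows from Pebody's theorem by adding constants equal to $0$. For $k>3$ we use two further facts from Pebody (2018). Let $U_a$ be the uniform law on $[0,a]$.

- Any tuple of laws on a finite set of numbers is a mixture of tuples with the same sum of means in which all laws but one are point masses (his Lemma 5).
- The laws $U_a$ and $U_b$ can be coupled so that the sum has law $U_{a+b}$ (his Lemma 9).

The reduction below is an integer version of steps used by Perchet et al. (2024) and Bichler and Ghosh (2026).

A nonincreasing law is a mixture of laws $U_a$. Applying the first fact to the mixing laws, we may assume that all our laws are uniform except one, $\pi$. By the second fact, we merge $U_a$ and $U_b$ into $U_{a+b}$ whenever $a+b\le S$. The indices sum to at most $2S$, so at most three uniform laws survive. If at most two survive, Pebody's theorem applies.

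Otherwise the indices are $a_1\le a_2\le a_3\le S$ with $a_1+a_2>S$. Put $c=2S-a_1-a_2$. Then $a_3\le c<S$ and $c\ge2S/3>n-1$. Pebody's theorem couples $(U_{a_1},U_{a_2},U_c)$ with sum $S$, and $(U_{a_3},\pi,U_c)$ with sum $c$. Join the two couplings so that the two variables of law $U_c$ add up to $c$. The other four variables then add up to $S$. ∎

## Appendix B. Proof of Theorem 1

Rows with fewer than $K$ entries are padded with $N$'s for A and with zeros for B. The *deficit* of an entry $x\le N$ is $N-x$. A row with entries in $[0,N]$ is a row of A exactly when its deficits sum to $D$.

For a strategy of B put $\Psi(d)=\Phi(N-d)$. This function is nondecreasing and vanishes for $d\le0$. So B secures the minimum of $\sum_j\Psi(d_j)$ over all $d_j\in[0,N]$ with $\sum_j d_j=D$. Padding zeros only increase $\Psi$, and we ignore them.

### B.1 Two lemmas

**Lemma 2.** *Suppose that $p_0=0$ and that the sequence $s_y=p_y+p_{y-1}$, $y\in[1,B]$, is a nonnegative combination of indicators of intervals symmetric about $N/2$. Then $p$ holds B to $F(B)$.*

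*Proof.* Every subinterval of $[1,B]$ with $y$ points meets a symmetric interval in at least as many points as $[1,y]$ does. Hence the sum of $s$ over it is at least $F(y)$. Given a row of B, cut $[1,B]$ into intervals with $y_1,\dots,y_K$ points and add these inequalities. ∎

**Lemma 3.** *Let $B=2n+1$ with $n\ge1$, so that $M=n+1$. Let $\omega(0)=0$, $\omega(d)=1$ for odd $d$, and $\omega(d)=2$ for even $d>0$. For each of the following bounds, B has a strategy satisfying it for all $d\in[0,N]$:*
$$\Psi(d)\ge\frac{(2M-3)d+\omega(d)}{M(M-1)},\tag{2}$$
$$\Psi(d)\ge\frac{(2M+1)d-\chi(d\text{ odd})}{M(M+1)},\tag{3}$$
$$\Psi(d)\ge\frac{(2M-1)d}{M^2}.\tag{4}$$
*If $n\ge2$, he also has a strategy such that, for $d\in[0,B]$,*
$$\Psi(d)=\frac{\big((2M-3)M-4\big)d+M\big(\omega(d)+2\chi(d=B)\big)}{M(M-2)(M+1)}.\tag{5}$$

*Proof.* We use the rows $R_i=(B-2i,2i)$ for $i\in[0,n]$ and $T_i=(1,2i,2n-2i)$ for $i\in[1,n-1]$. In each case we list the increments $\Psi(d)-\Psi(d-1)$ given by (1), before division by the total weight. Summing them gives the claim.

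For (2), give $R_i$ weight $n-i$. The total is $nM/2$. The increment is $n$ at $d=1$ and at even $d$, and $n-1$ at the other odd $d$.

For (3), give $R_i$ weight $M-i$. The total is $M(M+1)/2$. The increment is $M$ at odd $d$ and $M+1$ at even $d$.

For (4), give weight $4n+2$ to $R_0$, weight $M$ to $R_n$, weight $2n$ to the other $R_i$, and weight $1$ to each $T_i$. The total is $2M^2$. The first three increments are $4n+2$, $5n+3$ and $3n+1$. All later ones are at least $4n+2$.

For (5), give weight $M(n-i)-2$ to $R_i$ for $i<n$, and weight $1$ to each $T_i$. The total is $M(M-2)(M+1)/2$. The increment is $Mn-2$ at $d=1$, at $d=B$ and at even $d$. It is $M(n-1)-2$ at the other odd $d$. ∎

### B.2 Part (a)

We start from two-battlefield strategies of the kind used by Gross and Wagner (1950) and Liang et al. (2023). The task is to control deviations that use more battlefields.

Let $h=\lfloor N/L\rfloor\ge1$, $r=B-hL\in[-1,L-2]$ and $r'=L-2-r$. Then $D=(h-1)L+r+2\le hL$. The claimed formula reads
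$$G=\frac{2\theta}{h+1},\qquad \theta=\begin{cases}2h&\text{if }r\ge0,\\2h-1/h&\text{if }r=-1.\end{cases}$$
On nonnegative integers define
$$\psi(y)=\Big\lfloor\frac yL\Big\rfloor+\Big\lfloor\frac{y+1}L\Big\rfloor,\qquad\varphi(d)=\Big\lceil\frac dL\Big\rceil+\Big\lceil\frac{d-1}L\Big\rceil .$$
Since $L\ge2$, $\psi(y)$ is the largest worth that fits in capacity $y$ when items of sizes $L$ and $L-1$ are worth $2$ and $1$. So $\psi$ is superadditive. Likewise, $\varphi(d)$ is the least cost of covering $d$ when items of sizes $L$ and $1$ cost $2$ and $1$. So $\varphi$ is subadditive.

**Player A** uses the rows $(iL-1,\,N-(i-1)L)$, $i\in[1,h]$, with weights $h+1-i$. Apart from padding, $p$ is $2/(h+1)$ times the average over $J\in[1,h]$ of the indicators of
$$X_J=\{iL-1:1\le i\le J\}\cup\{iL-1-r':J<i\le h+1\}.$$
Let $F_J(y)=\sum_{x\in X_J}g(x,y)$. Then $F_J(y)\le\psi(y+r')$ always, and $F_J(y)\le\psi(y)$ if $y<JL$.

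Fix a row $y$ of B and put $\varepsilon=2h-\sum_j\psi(y_j)$. Then $\varepsilon\ge2h-\psi(B)=\chi(r=-1)$. As $\psi(B+r')=2h$, superadditivity gives $\psi(y_j+r')-\psi(y_j)\le\varepsilon$ for each $j$. At most $\lfloor B/L\rfloor$ pairs $(j,J)$ have $y_j\ge JL$. Therefore
$$\frac1h\sum_{J,j}F_J(y_j)\le2h-\varepsilon+\frac{\lfloor B/L\rfloor}h\,\varepsilon\le\theta .$$

**Player B** uses the rows $(iL,B-iL)$, $i\in[0,h-1]$, with weights $h-i$. His vector $q$ is symmetric about $B/2$. It is $2/(h+1)$ times the average of the indicators of
$$Y_J=\{iL:0\le i<J\}\cup\{iL+r:J\le i\le h\}.$$
By the symmetry, $\Psi$ is $2/(h+1)$ times the average of the functions
$$\Psi_J(d)=\sum_{y\in Y_J}\big(\chi(y<d)+\chi(y<d-1)\big).$$
Fix deficits $d_j$ with sum $D$. We need $\frac1h\sum_{J,j}\Psi_J(d_j)\ge\theta$.

*Case $r\ge0$.* For $d\le D$ we have $\Psi_J(d)\ge\varphi((d-r)^+)$, and $\Psi_J(d)=\varphi(d)$ if $d\le JL$. Put $\varepsilon=\sum_j\varphi(d_j)-2h$. As $\varphi(D-r)=2h$, subadditivity gives $0\le\varphi(d_j)-\varphi((d_j-r)^+)\le\varepsilon$ for each $j$. At most $h$ pairs $(j,J)$ have $d_j>JL$. So the average is at least $(2h+\varepsilon)-\varepsilon=\theta$.

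*Case $r=-1$, $L\ge3$.* For $d\le D$, the value $\Psi_J(d)$ is $\varphi(d)$ if $d<JL$, and $\varphi(d+1)$ otherwise. We are done unless $\sum_j\varphi(d_j)$ takes its least possible value, $\varphi(D)=2h-1$. Now
$$d\le \tfrac L2\varphi(d)-\big(\tfrac L2-1\big)\chi(\varphi(d)\text{ odd}),\qquad D=\tfrac L2(2h-1)-\big(\tfrac L2-1\big).$$
So exactly one $\varphi(d_j)$ is odd, and the inequality is an equality for every $d_j$. Thus one $d_j$ is $1$ modulo $L$ and the others are multiples of $L$. Hence $\varphi(d_j+1)=\varphi(d_j)+1$ for all $j$, and exactly $h-1$ pairs $(j,J)$ have $d_j\ge JL$. The average is $2h-1+(h-1)/h=\theta$.

*Case $r=-1$, $L=2$.* Here $D=B$ is odd and $h=M$. For $B=1$ clearly $G=1$. For $B\ge5$, player B uses (5) instead. The sum $\sum_j(\omega(d_j)+2\chi(d_j=B))$ is odd and exceeds $1$. So he secures
$$\frac{((2M-3)M-4)(2M-1)+3M}{M(M-2)(M+1)}=\frac{4M^2-2}{M(M+1)}=\frac{2\theta}{h+1}.$$
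For $B=3$, bound (4) secures $9/4$. Player A uses the rows $(1,4,4)$ and $(3,3,3)$ with weights $3$ and $1$. Then $F(y)=3y/4$ on $[0,3]$, which holds B to $9/4$.

### B.3 Part (b)

Let $B=2n$, so $M=n+1$. Player B uses the rows $(2i,B-2i)$, $i\in[0,n]$, with equal weights. By (1), $\Psi(d)\ge2d/M$, so he secures $2D/M$.

Call a nonnegative vector $p$ on $[0,N]$ *tight* if it holds B to $\frac2M\sum_x(N-x)p_x$. Tight vectors form a convex cone, and we need a strategy of A in this cone. The following vectors are tight.

- The vector $\mathbf 1_N$.
- The indicator of $\{a,a+2,\dots,2n-a\}$, for $a\in[1,n]$. By Lemma 2 it holds B to twice its mass, and its mean deficit is $M$. It follows that $\mathbf 1_n$ and $\mathbf 1_{[a,2n-a]}$ are tight.
- The vector of the random pair $\mathbf R$ that equals $(2i,N-2i)$ with weight $i$, for $i\in[1,n]$. This pair appears in Dziubiński (2025). The increments of its $F$ alternate between $2/M$ and $2/n$, so $F(y)\le Ny/(nM)$. It holds B to $2N/M$, and its total deficit is $N$.

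While $D>3M$, place $n$ units on one battlefield. This replaces $(D,K)$ by $(D-M,K-1)$ and preserves $B<D\le KM$ and $K\ge3$. So we may assume $N\le D\le3M$ and use three battlefields. Their entries must sum to $T+N$, where $T=2N-D\in[n-1,2n+1]$.

For $T=2n+1$ use $(\mathbf R,N)$. For $T=2n$ use $(n,n,N)$. For $T=2n-1$ use $(\mathbf R,T)$ with weight $1$, and the rows $(x,T-x,N)$, $x\in[1,T-1]$, with weight $1/2$ each. In the last case the entries other than $\mathbf R$ and $N$ contribute $\mathbf 1_{[1,2n-1]}$. All three strategies are tight.

For $T\le2n-2$ let $a=\lfloor n-T/2\rfloor\ge1$. Put $I=\{a,a+2,\dots,2n-a\}$ if $T$ is even, and $I=[a,2n-a]$ if $T$ is odd. For each $x\in I$ use

- the row $(x,\,T-x,\,N)$ with weight $1/2$, if $x\le T-a$;
- the row $(x,\,n,\,T+n+1-x)$ with weight $1$, if $x>T-a$.

The first two entries of the rows of the first kind, together with the first entries of the rows of the second kind, contribute $\mathbf 1_I$. Since $T\ge n-1$, the last entries of the rows of the second kind run through $\{n-a+1,n-a+3,\dots,n+a-1\}$ for even $T$, and through $[n-a,n+a]$ for odd $T$. These sets consist of positive integers and are symmetric about $n$. So the strategy is tight.

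### B.4 Part (c)

If $B=1$, only (iii) occurs, and clearly $G=D$. Let $B=2n+1$ with $n\ge1$, so that $M=n+1$ and $N=2M$.

Player B secures the three claimed values by (2), (3) and (4), respectively. In case (i) we have $D>N$, so at least two deficits are positive and the odd number $\sum_j\omega(d_j)$ is at least $3$. In case (ii), at most $K-1$ deficits are odd.

We turn to A. The odd entry $B-2e$, $e\in[0,n]$, is said to have *level* $e$. Its deficit is $2e+1$. Let $c=\lceil n/2\rceil$. Call a strategy *regular* if, on $[0,B]$,
$$p=\kappa\sum_{e=0}^n\mathbf 1_{B-2e}+\sum_{i=1}^nb_i(\mathbf 1_{2i}+\mathbf 1_{B-2i}),$$
where $\kappa\ge0$ and $b$ is a nonnegative combination of indicators of subintervals of $[1,n]$ containing $c$.

In the sequence $s$ of Lemma 2, the first sum contributes a constant. A subinterval $[i,j]$ contributes the indicators of $[2i,2j+1]$ and of its mirror image about $M$. Both contain $M$, so their union and intersection are symmetric intervals. Thus Lemma 2 applies. With $\beta=\sum_ib_i$, a regular strategy gives
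$$D=\kappa M^2+\beta(2M+1),\qquad G\le\kappa(2M-1)+4\beta.\tag{6}$$
Eliminating $\kappa$ and $\beta$ in (6) yields the claimed value, provided that
$$\kappa M+3\beta=3\ \text{ in (i)},\qquad\kappa M+\beta=K-1\ \text{ in (ii)},\qquad\beta=0\ \text{ in (iii)}.$$
We construct regular strategies with these properties.

**Case (i).** Write $D=2M+1+2t$ with $0\le2t<n$. For $t=0$ the single row $(2c,B-2c)$ works, so let $t\ge1$. A triple of odd entries is a row of A when its levels sum to $n+t$.

Put $V_i=\mathbf 1_{[i,i+t-1]}$. Call $V_i$ *low* if $1\le i\le c$, and *high* if $c<i\le n-t+1$. We use two random triples.

For the first, let $j=\lfloor(n-c)/t\rfloor$. Then $n-jt\le(n-1)/2+t$, so
$$\frac{n-jt}2\le\frac{n+t}3<\frac n2 .$$
Some mixture of the uniform laws on $[0,n-jt]$ and $[0,n]$ therefore has mean $(n+t)/3$. Lemma 1 couples three levels with this law. The vector of expected level counts is a constant on $[0,n]$ minus a nonzero nonnegative combination of high vectors.

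For the second, take two levels uniform on $[0,n]$. For the third level take the mixture of the uniform laws on $[1,t]$ and $[1,2t]$ that has mean $t$. After subtracting $1$ from this level, Lemma 1 applies with $S=n+t-1$. The level counts are a constant plus a nonnegative combination of the low vectors $V_1$ and $V_{t+1}$.

Mix the two triples so that the low and high vectors have the same total coefficient. The level counts are then a constant $\kappa$ plus a nonnegative combination of differences $V_i-V_{i'}$, with $V_i$ low and $V_{i'}$ high. Such a difference equals $e\mapsto b_e-b_{e-t}$ for $b=\mathbf 1_{[i,i'-1]}$. So the count at level $e$ is $\kappa+b_e-b_{e-t}$, where $b$ is as in the definition of regularity and vanishes outside $[1,n-t]$.

Now add the rows $(2i,B-2t-2i)$ with weights $b_i$. They have total deficit $D$, and they raise the count at level $e$ to $\kappa+b_e$. After normalization the strategy is regular. The added rows have probability $\beta$, and the triples contribute $\kappa M=3(1-\beta)$ entries, as required.

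In the remaining cases we use the *standard pair* $(x,2M-x)$, with $x$ uniform on $\{1,3,\dots,B\}$. It takes two battlefields, has deficit $2M$, and adds $2/M$ to $\kappa$.

**Case (ii).** It suffices to find a regular strategy with exactly $K-1$ odd entries in each row. By using standard pairs, we may assume $k=K-1\in\{2,3\}$.

Write $D=kM+z$. If $k=2$, then $z$ is even and $2\le z\le M$. If $k=3$, then $z\equiv n\pmod2$ and $1\le z\le n$. So $t=\lceil z/k\rceil$ lies in $[1,c]$. Let $u$ and $u'$ be the uniform laws on $[0,n]$ and $[t,n]$, and put
$$\beta=\frac z{M+1},\qquad\tau=\frac{t+z-M-1}{kt},$$
$$f=\Big(1-\frac z{kt}\Big)u+\frac z{kt}u',\qquad f'=(1-\tau)u+\tau u'.$$
The vector $f'$ is nonnegative, because $\tau\le1$ and $\tau t\ge-(M-t)$. It is constant on $[0,t-1]$ and on $[t,n]$, hence monotone.

With probability $1-\beta$, use $k$ odd entries whose levels have law $f$. The reflected levels $n-e$ have nonincreasing laws, with means summing to the integer $S=(kn-z)/2$. For $k=2$ they lie in $[0,n-t]=[0,S]$, and for $k=3$ we have $S\ge n$. Lemma 1 makes the total deficit equal to $D$.

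With probability $\beta$, use $k$ odd entries whose levels have law $f'$, and one entry $2i$ where $i$ has law $u'$. The total deficit is $D$ when the levels and $n-i$ sum to $S=(kn+z-2)/2$. This is the sum of their means.

- If $f'$ is nonincreasing, apply Lemma 1 to these variables.
- Otherwise apply it to the reflected levels and $i-t$. Their means sum to $S'=(kn-z)/2+n-t+1$.

Both $S$ and $S'$ are at least $n$. For $k=3$ both are also at least $(3n-2)/2$. So the lemma applies.

The level counts are $k(1-\beta)f+k\beta f'=(k-\beta)u+\beta u'$. Thus the strategy is regular, with $b=\beta u'$.

**Case (iii).** Write $D=kM+z$ with $k\equiv D\pmod2$ and $0\le z<2M$. As (i) fails, $k\ge2$. As (ii) fails, either $z=0$ and $k\le K$, or $k+2\le K$. We construct a strategy with constant level counts that uses $k$ odd entries if $z=0$, and $k$ or $k+2$ odd entries otherwise. By using standard pairs, we may assume $k\in\{2,3\}$. Put $\pi=z/(2M)$.

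Let $k=2$ and $z=2t$. With probability $1-\pi$ use the levels $(e,n+t-e)$, with $e$ uniform on $[t,n]$. With probability $\pi$ use the levels $(e,t-1-e,e',n-e')$, with $e$ uniform on $[0,t-1]$ and $e'$ uniform on $[0,n]$. Every level has count $D/M^2$.

Let $k=3$. Write $z=t_1+t_2+t_3$ with $t_i\in[0,n]$ differing by at most $1$. With probability $1-\pi$ use three levels, uniform on the intervals $[t_i,n]$. The numbers $n-t_i$ differ by at most $1$ and have an even sum, so none exceeds half of that sum. Lemma 1, applied to the reflected levels, makes the total deficit equal to $D$.

The count still missing at level $e$ is
$$f_e=\frac D{M^2}-(1-\pi)\sum_{i=1}^3\frac{\chi(e\ge t_i)}{M-t_i}.$$
This is nonincreasing in $e$. It is nonnegative because the subtracted term is at most $3/M$. For $z\ne1$ this follows from $t_i\le z/2$. For $z=1$ it is the inequality $(2M-1)(3M-2)\le6M(M-1)$, valid for $M\ge2$.

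The vector $f$ has mass $5\pi$ and total deficit $\pi D$. If $z>0$, use with probability $\pi$ five levels of law $f/(5\pi)$. Their means sum to $S=(3n+z-2)/2$, so Lemma 1 applies. This completes the proof of Theorem 1. ∎

## Appendix C. Proof of Theorem 2

Here $A=3m+1$ with $m$ even.

Suppose first that $B=2m+1$. Player B uses the rows $(2i,B-2i,0)$, $i\in[1,m]$, with equal weights. Then $\Phi(x)\ge(4m+1-2x)/m$, which secures $6+1/m$. Player A uses $(m,m,m+1)$ with probability $1/2$. Otherwise he uses $(x,2m-x,m+1)$ with $x$ uniform on $\{1,3,\dots,2m-1\}$. His vector is the sum of this uniform law, which holds B to $B/m$, and of $\mathbf 1_m+\mathbf 1_{m+1}$, which holds B to $4$ by Lemma 2. So $G=6+1/m$.

For the other three games we list the strategies, with weights as exponents.

**Game $(13,11)$.**

- A: $(2,3,8)^{12}$, $(1,4,8)^{24}$, $(1,6,6)^{14}$, $(1,5,7)^{23}$, $(3,3,7)^{14}$, $(3,5,5)^{9}$.
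- B: $(1,2,8)^{3}$, $(0,3,8)^{7}$, $(0,5,6)^{8}$, $(2,4,5)^{3}$, $(0,4,7)^{7}$, $(2,2,7)^{4}$.

**Game $(19,15)$.**

- A: $(1,8,10)^{48}$, $(3,6,10)^{10}$, $(1,6,12)^{28}$, $(3,4,12)^{28}$, $(2,5,12)^{14}$, $(1,7,11)^{36}$, $(3,5,11)^{20}$, $(3,7,9)^{40}$, $(5,5,9)^{26}$.
- B: $(1,2,12)^{4}$, $(0,3,12)^{6}$, $(0,5,10)^{8}$, $(0,7,8)^{8}$, $(4,4,7)^{2}$, $(0,6,9)^{10}$, $(2,4,9)^{2}$, $(0,4,11)^{6}$, $(2,2,11)^{4}$.

**Game $(19,17)$.**

- A: $(1,8,10)^{156}$, $(3,6,10)^{30}$, $(1,6,12)^{96}$, $(3,4,12)^{84}$, $(2,5,12)^{42}$, $(1,7,11)^{104}$, $(3,5,11)^{72}$, $(3,7,9)^{128}$, $(5,5,9)^{78}$, $(5,7,7)^{2}$.
- B: $(1,4,12)^{1}$, $(2,3,12)^{31}$, $(0,5,12)^{61}$, $(0,7,10)^{63}$, $(4,6,7)^{28}$, $(0,8,9)^{63}$, $(2,6,9)^{48}$, $(4,4,9)^{10}$, $(0,6,11)^{17}$, $(2,4,11)^{74}$.

Let $w_A$ and $w_B$ be the total weights. Counting entries and using (1) gives, for all $x,y\ge0$,
$$w_AF(y)\le\lambda y-c\,\chi(y\text{ odd})+\xi\big(\chi(y=2m)-\chi(y\text{ odd},\ y\le B-2m)\big),$$
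$$w_B\Phi(x)\ge\nu-\mu x+\kappa\,\chi(x\text{ even})\operatorname{sign}(3m-2x),$$
with the following constants.

| $(A,B)$ | $w_A$ | $\lambda$ | $c$ | $\xi$ | $w_B$ | $\nu$ | $\mu$ | $\kappa$ |
|---|---|---|---|---|---|---|---|---|
| $(13,11)$ | 96 | 67 | 2 | 4 | 32 | 164 | 19 | 2 |
| $(19,15)$ | 250 | 119 | 5 | 2 | 50 | 239 | 19 | 1 |
| $(19,17)$ | 792 | 377 | 15 | 6 | 396 | 2136 | 169 | 15 |

Every row of B has an odd entry. It contains $2m$ at most once, and in that case its odd entry is at most $B-2m$. So $G\le(\lambda B-c)/w_A$.

A row of A has either no even entry, or two even entries with sum at most $3m$. So the sign terms have a nonnegative sum, and $G\ge(3\nu-\mu A)/w_B$. In each game both bounds equal the stated value. ∎

## Appendix D. Proof of Theorem 3

The bounds read $KB/m\le G\le KB/m+\eta$. The first follows from Dziubiński (2025, Propositions 2 and 6): for $2m\le B<Km$, player B can implement an optimal strategy of the General Lotto game with budgets $m$ and $B/K$, whose value is $1-B/A$.

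A *slot* is a uniform law on a progression with difference $2$. Its *width* is the number of its points minus one. Let $O_\ell$ be the slot on $\{2m+1-2\ell,\dots,2m-1\}$, with mean $2m-\ell$. Let $E_\ell$ be the slot on $\{2,\dots,2\ell\}$, with mean $\ell+1$. Let $E^*$ be the slot on $\{0,2,\dots,2m\}$. By (1),
$$O_m:\quad F(y)\le \frac ym,\quad\Phi(x)\ge\frac{2m-x}m;\qquad\quad E^*:\quad F(y)\le\frac{y+1}{m+1},\quad\Phi(x)\ge\frac{2m+1-x}{m+1}.$$
In particular, a battlefield on which B uses $O_m$ or $E^*$ contributes at least $K$ to $\sum_i\Phi(x_i)$.

### D.1 Strategies of player A

Pairs $(x,2m-x)$ with $x\sim O_m$ reduce the bound $G\le KB/m+\eta$ to the case $K=3$.

Lemma 1 couples $O_m,O_m,E^*$ with sum $3m$. These marginals were also implemented by Dziubiński (2017). They hold B to
$$\frac{(K-1)B}m+\frac{B+K}{m+1}=\frac{KB}m+\frac{A-B}{m(m+1)}$$
once the pairs are added.

Next put $\gamma=1/((m-1)(2m+1))$ and $\lambda=(3+\gamma)/m$. Let one entry take each of the values $2,4,\dots,2m-2$ with probability $2m\gamma$, and the value $2m$ with probability $(m-1)\gamma$. Let the other two entries have a common law, with combined count $\lambda-m\gamma$ at $1$ and $\lambda-2m\gamma$ at each of $3,5,\dots,2m-1$.

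The three means sum to $3m$. Subtracting the minima and halving gives nonincreasing laws on $[0,m-1]$ with $S=(3m-4)/2\ge m-1$, so Lemma 1 applies. The first two increments of $F$ are $\lambda-m\gamma$ and $\lambda+m\gamma$, and the later ones are at most $\lambda$. Hence $F(y)\le\lambda y$. With the pairs added, this holds B to $KB/m+\gamma B/m$.

### D.2 Strategies of player B

Put $\Delta=A-B$. Suppose first that $\Delta\le(K-3)/2$. Player B uses $\Delta$ copies of the pair behind (3), each with sum $2m-1$. He fills the other battlefields with pairs of slots $O_m$ and one triple of slots $E^*$, coupled by Lemma 1. A row of A has at most $K-1$ odd entries, so B secures
$$\Delta\,\frac{(2m+1)Km-K+1}{m(m+1)}+(K-2\Delta)K=\frac{KB}m+\frac\Delta{m(m+1)}.$$

Now let $B\ge19m+7$. Then $K\ge21$, so we may assume $\Delta\ge3$.

**The target vector.** Let $W_{2i}=m-i$ and $W_{2i+1}=i$ for $i\in[1,m-1]$, with all other entries zero. Put
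$$\rho=\eta m(m-1),\qquad v=\frac{B-\rho(2m+1)}m,\qquad\zeta=K-2\rho-v=\frac{\Delta+\rho}m,$$
$$q=2\eta W+vO_m+\zeta\mathbf 1_0 .$$
The definition of $\eta$ gives $v\ge0$ and $\zeta\ge2\eta m$. On $[1,2m-1]$, the sum $W_x+W_{x+1}$ is $m-1$ for odd $x$ and $m$ for even $x$. So for all $x\ge0$,
$$\Phi(x)\ge\eta\big((2m-1)(2m-x)-\chi(x\text{ odd})\big)+v\,\frac{2m-x}m .$$
Hence $q$ secures $\eta((2m-1)Km-K+1)+vK=KB/m+\eta$. It remains to find a strategy with cardinality vector $q$.

**The case $m=2$.** If $v=0$, use rows made of twos, threes and zeros. The row with the fewest threes has more twos than threes, and the row with the fewest twos has more threes than twos. A mixture of these two rows has vector $q$.

If $v>0$, then $\eta=\Delta/6$ and $\Delta\le3K/4$. Round $2\Delta/3$ randomly to an adjacent integer $Z$, preserving the mean. Use $Z$ zeros and $2Z-\Delta\ge0$ threes. This takes at most $\Delta+2\le K$ battlefields. Fill the rest with twos and pairs $(1,3)$, so that the sum is $B$. The expected number of twos can be anything between $1$ and $K-\Delta$. Choosing $\Delta/3$ gives $q$.

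**The case $m\ge4$.** We first choose a random list of slots, called a *plan*, with the right average. We then couple the slots.

*Step 1: the plan.* Let $\Lambda$ be the law on $[1,m-1]$ with weights proportional to $\ell$. For $\ell\sim\Lambda$, the average of $O_\ell+E_\ell$ is $2W/(m(m-1))$. Three lengths of law $\Lambda$ can be drawn with sum $2m-1$: let $(m-\ell_1,m-\ell_2,m-\ell_3)$ be a uniform composition of $m+1$ into three positive parts. Call this a *balanced triple*.

With $\sigma$ uniform on the real interval $[0,1)$, put
$$P=\lfloor2\rho+\sigma\rfloor,\qquad Q=\lfloor2\rho+v+\sigma\rfloor\le K,\qquad V=Q-P.$$
Here $P\ge2$, since $\rho$ equals $B/(2m+1)$ or $\Delta(m-1)/(m+1)$. Choose a random $k\equiv B-V\pmod2$ with $|k-P/2|<2$ and conditional mean $P/2$.

The plan has $V$ slots $O_m$, together with $k$ slots $O_\ell$ and $P-k$ slots $E_\ell$ whose lengths have law $\Lambda$. As many of the latter as possible form pairs $(O_\ell,E_\ell)$ of equal length. At most three remain, and they take their lengths from a balanced triple. The other $K-Q$ battlefields get zero. The average cardinality vector is $q$, and the number of odd slots always has the parity of $B$.

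Let $C$ be the sum of the means of the slots. Then $\mathbb EC=B$ and
$$\big|C-Q(m+\tfrac12)+\tfrac V2\big|\le m-\tfrac12 .$$
Each of $Q$ and $V$ is the floor or the ceiling of its mean. So the integer $C$ satisfies $|C-B|\le2m$, and any two values of $C$ differ by at most $3m$.

We arrange that all plans share a *core* of slots of total width at least $5m-5$. If $v\ge5$, take five slots $O_m$. Otherwise $B\ge19m+7$ gives $\rho>7$, so $P\ge14$ and every plan has at least six pairs. Draw the lengths of six pairs as two balanced triples, independently of everything else, and condition on them. Their total width is $8m-16\ge5m-5$. The conditioning does not affect the law of $C$.

*Step 2: correcting the means.* Let $0<\pi<1$. Write the uniform law on $[0,a]$ as $\pi f+(1-\pi)f'$, where $\pi f$ is its lowest part of mass $\pi$. Then $f$ is nonincreasing and $f'$ is nondecreasing.

Put $w=\pi(a+1)$ and let $\phi$ be the fractional part of $w$. Since $w\ge\phi$ and $a+1-w\ge1-\phi$, we have $w(a+1-w)/(a+1)\ge\phi(1-\phi)$. Hence the mean of $f$ is
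$$\frac{w^2-w+\phi(1-\phi)}{2w}\le\frac{\pi a}2 .$$
So the means of $f'$ and $f$ differ by at least $a/2$. Mixing both with the uniform law gives every smaller difference. For a slot of width $a$, whose points are $2$ apart, every difference between $0$ and $a$ is therefore available.

Since $\mathbb EC=B$, the law of the plan is a mixture of single plans with $C=B$ and of two-plan lotteries with
$$C_1>B>C_2,\qquad \pi C_1+(1-\pi)C_2=B.$$
In such a lottery, split the core slots as above, with differences summing to $C_1-C_2\le3m\le5m-5$. Use the lower laws in the first plan and the upper laws in the second. The average cardinality vector is unchanged, and in each plan the means now sum to $B$.

*Step 3: coupling.* In a plan with $C\ge B$, measure each entry upwards from the minimum of its slot, in steps of $2$. In a plan with $C<B$, measure it downwards from the maximum. We obtain nonincreasing laws on $[0,m-1]$. Their means sum to an integer $S$, because the number of odd slots has the parity of $B$. Moreover, $2S$ is the total width minus $|C-B|$, so
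$$2S\ge3m-5=3(m-1)-2\ge2(m-1).$$
Lemma 1 couples the entries of each plan with sum $B$. The resulting strategy has cardinality vector $q$. ∎
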